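\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oc}{\mathbb O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\title[Alternative Clifford algebras of arbitrary forms]{Alternative Clifford algebras of arbitrary forms:\\finiteness and the exact range of the central decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the alternative Clifford algebra of any quadratic form on a finitely generated module over any commutative ring. It is always a finite module over a finitely generated central subalgebra. Modulo a nil ideal, it is a fiber product of the ordinary Clifford algebra and its own largest quotient with central involution. It is the direct product of these two algebras exactly when the polar rank is everywhere at least four, and the second factor is then an octonion algebra. All ternary and quaternary forms are treated explicitly. Over a field, the nil ideal is finite-dimensional, and it is nonzero exactly when the dimension is at least four and the polar rank is at most three. For every form over every field we compute the dimension of the center and decide semiprimeness. We also describe the center for regular five-dimensional forms in characteristic two, a case left open by Chapman.
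\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}
Imposing the relations $v^2=q(v)$ on an alternative algebra, rather than an associative one, produces the alternative Clifford algebra $A(q)$. It has both associative and octonionic quotients. The structure problem is to decide how much of $A(q)$ these quotients see and how they fit together. We consider this problem without any hypothesis on the form or on the base ring.

The algebra was introduced by Musgrave \cite{Mu}. Chapman and Vishne described it for nondegenerate ternary forms over a field \cite{CV}. The strongest earlier result is due to Chapman \cite[Theorems~1.1 and~1.3]{Ch}. Over a field, he showed that $A(q)$ is the product of the ordinary Clifford algebra and an octonion algebra in two cases: for nondegenerate forms of dimension at least four in characteristic not two, and for forms of polar rank at least four in characteristic two. He also proved smoothness and semiprimeness for nonsingular forms, with center dimensions that had been announced in \cite{Vi}. His method coordinatizes $A(q)$ over a matrix subalgebra by a theorem of L\'opez Sol\'is and Shestakov \cite{LS}. For a very degenerate form no such subalgebra is available.

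We replace coordinates by an annihilation principle. The trace of a product of generators need not be central, but its commutators and associators are killed by the associators of those generators. This yields central elements whose inversion turns $A(q)$ into an octonion algebra. A nilpotency argument then controls what remains.

Let $k$ be a commutative ring, $V$ a finitely generated $k$-module, and $q$ a quadratic form on $V$ with polar form $b_q$. For a prime $\fp$ of $k$, let $n(\fp)$ and $r(\fp)$ be the dimension of $V$ and the rank of $b_q$ over the residue field. Write $A=A(q)$, let $\pi:A\to C(q)$ be the map to the ordinary Clifford algebra, and let $\fa=\ker\pi$ be the associator ideal. Let $a\mapsto\bar a$ be the involution with $\bar v=-v$ for $v\in V$, and call $t(a)=a+\bar a$ the \emph{trace} of $a$. Let $\fc$ be the ideal generated by all commutators and associators having a trace as one entry. Put
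\[
 \OO(q)=A/\fc,\qquad Q(q)=A/(\fa+\fc),\qquad \fn=\fa\cap\fc .
\]
Thus $\OO(q)$ is the largest quotient in which traces are central. They generate a $k$-subalgebra $R_q$ of $\OO(q)$. There is an exact sequence of $k$-modules
\begin{equation}\label{eq:seq}
 0\longrightarrow\fn\longrightarrow A(q)\longrightarrow C(q)\times\OO(q)\longrightarrow Q(q)\longrightarrow0 .
\end{equation}
We call $\fn$ the \emph{defect ideal}. Octonion algebras are locally free of rank eight with nonsingular multiplicative norm, and we allow the zero algebra over the zero ring.

\begin{theorem}\label{thm:main}
Let $k$, $V$, and $q$ be arbitrary as above.
\begin{enumerate}
\item $A(q)$ is a finite module over a finitely generated central $k$-subalgebra.
\item The ideal $\fc$ is a finite $k$-module. The ideal $\fn$ is nil, and it is nilpotent if $k$ is noetherian.
\item The map $A(q)\to C(q)\times\OO(q)$ is an isomorphism if and only if $r(\fp)\ge4$ for all $\fp$. In that case $\OO(q)$ is an octonion algebra with finitely generated center $R_q$, and it vanishes if and only if $r(\fp)\ge8$ for all $\fp$.
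\item The ideal $\fa$ is a direct factor of $A(q)$ if and only if every $\fp$ satisfies $r(\fp)\ge4$ or $n(\fp)\le2$. The algebra $A(q)$ is associative if and only if every $\fp$ satisfies $r(\fp)\ge8$ or $n(\fp)\le2$.
\end{enumerate}
\end{theorem}

In ranks three and four the description is explicit. Following \cite{CV}, put
\[
 \delta(x,y,z)=t(x(yz))=x(yz)-(zy)x\qquad(x,y,z\in V).
\]

\begin{theorem}\label{thm:small}
Let $q$ be any form on a free $k$-module with basis $x_1,\dots,x_n$.
\begin{enumerate}
\item If $n=3$, then $A(q)=\OO(q)$ is free of rank eight over its center, which is the polynomial ring $k[\delta(x_1,x_2,x_3)]$.
\item If $n=4$, put $\kappa=[\delta(x_1,x_2,x_3),x_4]$ and $\Delta=\det b_q(x_i,x_j)$. Then $\kappa$ is nuclear, $\kappa^2$ is central, $\kappa^3=\Delta\kappa$, and multiplication by $\kappa$ induces an exact sequence
\[
 0\longrightarrow C(q)\overset{\kappa}{\longrightarrow}A(q)\longrightarrow\OO(q)\longrightarrow0 .
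\]
The four elements $\delta(x_i,x_j,x_l)$, $i<j<l$, generate a polynomial subring of $R_q$, over which $\OO(q)$ is free of rank sixteen.
\end{enumerate}
\end{theorem}

Over a field, we determine exactly which forms satisfy each of the remaining conclusions of Chapman's theorem.

\begin{theorem}\label{thm:field}
Let $q$ have dimension $n$ and polar rank $r$ over any field $F$.
\begin{enumerate}
\item If $n\le2$ or $r\ge8$, then $A(q)=C(q)$. Otherwise put $m=\min\{n,\lfloor(r+7)/2\rfloor\}$. The center of $A(q)$ then has Krull dimension
\begin{equation}\label{eq:dim}
 7m-\frac{m(m+1)}2+(m-r)(n-m)-14\ \ge1 .
\end{equation}
Over $\overline F$, its spectrum has two irreducible components of positive dimension if $r$ is odd and $2n\ge r+7$, and one otherwise. Each has dimension \eqref{eq:dim}.
\item The defect ideal is nonzero if and only if $n\ge4$ and $r\le3$.
\item $A(q)$ is semiprime if and only if either $n=3$, or $C(q)$ is semiprime and one of $n\le2$, $r\ge4$ holds.
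\item For $4\le r\le7$, the ring $R_q$ is smooth if and only if $r=n$ or $r=7$.
\end{enumerate}
\end{theorem}

Part (2) shows that $A(q)$ is not always the fiber product of $C(q)$ and $\OO(q)$. Proposition~\ref{prop:defect} gives the dimension of $\fn$ for $r=2,3$, and Theorem~\ref{thm:small} identifies $\fn$ for $n=4$. For $r\le1$ and $n\ge5$ we prove that $\fn$ is nonzero, nilpotent, and finite-dimensional, but we do not compute it.

Section~\ref{sec:traces} proves the annihilation principle, and Section~\ref{sec:locus} constructs the octonion localizations. Finiteness is proved in Section~\ref{sec:finite} and the decomposition criterion in Section~\ref{sec:decomp}. Section~\ref{sec:four} treats quaternary forms and the defect ideal. Section~\ref{sec:geometry} studies the center, including the five-dimensional case in characteristic two. Section~\ref{sec:comparison} relates the results to earlier statements.

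\section{Centralizers and traces}\label{sec:traces}
Write $a\circ c=ac+ca$ and $(a,c,g)=(ac)g-a(cg)$. The following facts hold in every alternative ring; see \cite{BK} and \cite[Chapters~2 and~7]{ZSSS}. Any two elements generate an associative subring. The Kleinfeld function
\begin{equation}\label{eq:f}
\begin{split}
 f(a,c,g,h)&=(ac,g,h)-c(a,g,h)-(c,g,h)a\\
 &=([a,c],g,h)+([g,h],a,c)
\end{split}
\end{equation}
is alternating, and
\begin{gather}
 [ac,g]=a[c,g]+[a,g]c+3(a,c,g),\label{eq:comm}\\
 (g,ga,c)=(g,a,c)g,\qquad (g,ag,c)=g(g,a,c),\label{eq:moufang}\\
 (g^2,a,c)=g\circ(g,a,c)=(g,g\circ a,c).\label{eq:square}
\end{gather}
If $s$ is nuclear, meaning that $(s,A,A)=0$, then
\begin{equation}\label{eq:nuclear}
 s(a,c,g)=(sa,c,g)=(as,c,g)=(a,c,g)s .
\end{equation}
In particular, $[s,a]$ is nuclear. In a unital algebra, the associator ideal is spanned by $(A,A,A)A$, and also by $A(A,A,A)$.

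We say that $s$ \emph{centralizes} $g$ if $[s,g]=0$ and $(s,g,A)=0$. This relation is symmetric in $s$ and $g$.

\begin{lemma}\label{lem:kill}
Let $B$ be the subalgebra generated by a subset $G$ of an alternative algebra $A$. Suppose $(s,G,A)=0$. Then $(s,B,A)=0$, and
\begin{equation}\label{eq:slide}
 (s,ga,c)=(s,a,c)g,\qquad (s,ag,c)=g(s,a,c)\qquad(g\in B).
\end{equation}
Moreover, $(s,A,A)[B,B]=0$, and the associator ideal of $B$ annihilates $(s,A,A)$ on both sides.

If also $[s,G]=0$, then $s$ centralizes every element of $B$, and the associator ideal of $B$ annihilates $[s,A]$ on both sides.
\end{lemma}
\begin{proof}
If $(s,g,A)=0$, then $f(a,c,s,g)=0$ for all $a,c$. Expanding $f(g,a,s,c)=f(a,g,s,c)=0$ gives \eqref{eq:slide} for this $g$. It follows that the elements $g$ with $(s,g,A)=0$ form a subalgebra.

Let $u=(s,a,c)$ and $g,h\in B$. By skew-symmetry, \eqref{eq:slide} applies in both of the last two arguments. Evaluating $(s,ga,hc)$ and $(s,ga,ch)$ in the two possible orders gives
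\[
 (uh)g=(ug)h,\qquad (hu)g=h(ug).
\]
So the span of $(s,A,A)$ is a $B$-bimodule $M$ with $(M,B,B)=0$ and $M[B,B]=0$. The two actions of $B$ on $M$ are a homomorphism and an antihomomorphism into an associative ring. They therefore kill the associator ideal of $B$.

If $[s,G]=0$, then \eqref{eq:comm} gives $[s,B]=0$, $[s,ga]=g[s,a]$, and $[s,ag]=[s,a]g$. By \eqref{eq:f},
\[
 ([s,a],g,h)=f(s,a,g,h)-([g,h],s,a)=0 .
\]
Thus the same argument applies to the bimodule $[s,A]$.
\end{proof}

Return to $A=A(q)$, and fix generators $x_1,\dots,x_n$ of $V$. A \emph{string} of length $j$ is a product $v_1(v_2(\cdots v_j))$ of elements of $V$, called its letters. The empty string is $1$. Since $v(va)=q(v)a$, exchanging two adjacent letters changes the sign of a string, modulo shorter strings. Every string is a $k$-linear combination of the $2^n$ \emph{basic strings}, whose letters are the $x_i$ in strictly increasing order. Strings of length at most two have scalar trace. For $v\in V$ and any $a\in A$,
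\begin{equation}\label{eq:trace}
 t(va)=v\circ a-t(a)v .
\end{equation}

\begin{lemma}\label{lem:strings}
The following hold in $A$, and in its quotients and central localizations to which the involution passes.
\begin{enumerate}
\item If all strings of length less than $j$ have central trace, then the trace of a string of length $j$ centralizes each of its letters.
\item If all strings have central trace, then the basic strings span the algebra over the ring generated by their traces, $k$, and the inverted elements. In particular, all traces are central.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $v\circ a$ centralizes $v$, because $[v\circ a,v]=[a,v^2]=0$ and $(v,v\circ a,c)=(v^2,a,c)=0$. By \eqref{eq:trace}, the trace in (1) centralizes the first letter. Moving another letter to the front changes the trace only by a sign and a central element. This proves (1).

The span in (2) is stable under left multiplication by $V$. It is stable under right multiplication by $V$, since \eqref{eq:trace} gives
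\begin{equation}\label{eq:right}
 av=t(va)+t(a)v-va .
\end{equation}
In an alternative algebra, the elements that preserve a given submodule on both sides form a subalgebra. The span is therefore an ideal, and it contains $1$.
\end{proof}

Thus $\delta(x,y,z)$ centralizes $x$, $y$, and $z$. It is alternating, since $\delta(x,x,z)=\delta(x,y,y)=0$. The lemma also shows that $R_q$ is finitely generated and that $\OO(q)$ is a finite $R_q$-module.

We will often pass to the generic form $q_{\rm gen}$ on $S^n$, where $S$ is the polynomial ring over $\mathbb Z$ in the values $q(x_i)$ and $b_q(x_i,x_j)$, $i<j$. Formation of $A$, $C$, $\OO$, and $Q$ commutes with base change. There is a surjection $A(q_{\rm gen})\otimes_Sk\to A(q)$, which is bijective if the $x_i$ are a basis. The images of the generic ideals $\fa$ and $\fc$ span the corresponding ideals of $A(q)$. We grade $A(q_{\rm gen})$ by giving the $x_i$ degree one and the variables of $S$ degree two. Then $A(q_{\rm gen})/S_+A(q_{\rm gen})$ is the algebra of the zero form on $\mathbb Z^n$.

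\section{Ternary forms and the octonion locus}\label{sec:locus}
For a triple $\tau=(x,y,z)\in V^3$, put
\[
 \delta_\tau=\delta(x,y,z),\qquad \alpha_\tau=(x,y,z),\qquad \zeta_\tau=\alpha_\tau^4 .
\]
Let $\eta_\tau\in k$ be the half-determinant of $\tau$. This is the value of the integral polynomial equal to half the generic Gram determinant. The next proposition extends the computation in \cite[Section~4]{CV} to all forms.

\begin{proposition}\label{prop:ternary}
Let $\tau=(x,y,z)$ be a basis of $V$. Then $A(q)$ is free on the eight basic strings over the polynomial ring $k[\delta_\tau]$, which is its center. Furthermore,
\begin{equation}\label{eq:alpha}
 \alpha_\tau^2=\delta_\tau^2+\eta_\tau ,
\end{equation}
and the Gram determinant of the basic strings for the form $t(a\bar c)$ is $\zeta_\tau^2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:kill}, $\delta_\tau$ is central. By Lemma~\ref{lem:strings}, the basic strings span over $k[\delta_\tau]$. It suffices to prove freeness and the two identities for the generic form.

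Let $K$ be the fraction field of the polynomial ring $S[\theta]$, and let $H$ be the ordinary Clifford algebra of $Kx+Ky$. Put $u=[x,y]$ and $\Delta_2=4q(x)q(y)-b_q(x,y)^2$, so that $u^2=-\Delta_2$. Form the Cayley--Dickson double $H\oplus H\ell$ with $\Delta_2\ell^2=\theta^2+\eta_\tau$.

Let $z_1$ be the orthogonal projection of $z$ to $Kx+Ky$, so that $\eta_\tau=\Delta_2(q(z)-q(z_1))$. The assignment
\[
 z\longmapsto z_1-\theta\Delta_2^{-1}u+\ell
\]
respects the Clifford relations. It sends $\delta_\tau$ to $\theta$ and $\alpha_\tau$ to $u\ell$, whose square is $\theta^2+\eta_\tau$.

The strings $1,x,y,xy$ form a basis of $H$ with Gram determinant $\Delta_2^2$. The other four project to $\ell,x\ell,y\ell,(yx)\ell$. Hence the full Gram determinant is $\Delta_2^4(\ell^2)^4=(\theta^2+\eta_\tau)^4\ne0$. The eight images are therefore independent over $K$. This proves freeness, injectivity of the representation, and both identities.

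For general $k$, the monic polynomial $\delta_\tau^2+\eta_\tau$ is not a zero divisor, and inverting it gives an octonion algebra. A central element thus lies in $k[\delta_\tau][\zeta_\tau^{-1}]\cap A(q)=k[\delta_\tau]$.
\end{proof}

This proves Theorem~\ref{thm:small}(1). By functoriality, the two identities hold for every triple in every quadratic module.

Powers of associators are a classical source of central elements; see \cite{Sh} and \cite[Chapters~7 and~13]{ZSSS}. The case needed here follows at once from Lemma~\ref{lem:kill}.

\begin{lemma}\label{lem:central}
For every $\tau\in V^3$, the element $\zeta_\tau$ is central in $A(q)$.
\end{lemma}
\begin{proof}
By \eqref{eq:alpha}, the element $s=\alpha_\tau^2$ centralizes the entries of $\tau$. It also lies in the associator ideal of the subalgebra they generate. Lemma~\ref{lem:kill} gives $(s^2,a,c)=s\circ(s,a,c)=0$ and $[s^2,a]=s\circ[s,a]=0$.
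\end{proof}

\begin{proposition}\label{prop:local}
For every $\tau\in V^3$, we have $\fc[\zeta_\tau^{-1}]=0$, and $A[\zeta_\tau^{-1}]$ is an octonion algebra with center $R_q[\zeta_\tau^{-1}]$.
\end{proposition}
\begin{proof}
Put $A'=A[\zeta_\tau^{-1}]$. The involution extends to $A'$ by \eqref{eq:alpha}. We show by induction on $j$ that strings of length $j$ have central trace in $A'$.

Let $j\ge3$, and take a string with letters $v_1,\dots,v_j$. Over the polynomial ring $k[\lambda]$, consider the triple
\[
 \tau(\lambda)=(1-\lambda)\tau+\lambda(v_1,v_2,v_3).
\]
Let $s(\lambda)\in A'[\lambda]$ be the trace of the string obtained by replacing the first three letters with $\tau(\lambda)$. By induction and Lemma~\ref{lem:strings}, it centralizes the entries of $\tau(\lambda)$. By Lemma~\ref{lem:kill}, its commutators and associators are killed by $\zeta_{\tau(\lambda)}$. This central polynomial has invertible constant term, so it is not a zero divisor in $A'[\lambda]$. Hence $s(\lambda)$ is central, and setting $\lambda=1$ completes the induction.

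All traces in $A'$ are now central, so $\fc[\zeta_\tau^{-1}]=0$. Put $R'=R_q[\zeta_\tau^{-1}]$. The norm $N(a)=a\bar a$ is multiplicative and has polar form $t(a\bar c)$. It takes values in $R'$, since it does so on strings. The involution changes the sign of commutators and associators, so $t$ vanishes on both.

Let $B$ be the $R'$-span of the eight basic strings in $\tau$. By Proposition~\ref{prop:ternary}, $B$ is an octonion subalgebra, and $A'=B\oplus B^\perp$. The properties of $t$ give $BB^\perp\subseteq B^\perp$. For $w\in B^\perp$ and $a,c\in B$, orthogonality gives $aw=w\bar a$. The left alternative law then gives
\[
 a(wc)+w(ac)=(aw+wa)c=t(a)wc .
\]
Thus $w(ac)=\bar a(wc)$, which says that $(\bar c\bar a)w=\bar a(\bar cw)$. Left multiplication on $B^\perp$ is therefore an antihomomorphism from $B$ to an associative ring. It kills the invertible element $\zeta_\tau$, so $B^\perp=0$.
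\end{proof}

\section{Finiteness over the center}\label{sec:finite}
We use three classical results.
\begin{enumerate}
\item[(S)] An alternative ring that is not locally nilpotent has a nonzero prime quotient that is associative or a Cayley--Dickson ring. The latter is a ring whose algebra of central fractions is an octonion algebra over a field. See \cite{Sl,Mc} and \cite[Chapters~8--9]{ZSSS}; there is no restriction on the characteristic.
\item[(Z)] A finite-dimensional prime alternative algebra over a field is simple, and is associative or an octonion algebra over its center (Zorn).
\item[(N)] A finitely generated alternative nil algebra of bounded index is nilpotent (Shirshov; see \cite[Chapter~5]{ZSSS}).
\end{enumerate}

\begin{proposition}\label{prop:finite}
$A(q)$ is a finite module over the $k$-algebra generated by the elements $\zeta_{ijl}=(x_i,x_j,x_l)^4$, $i<j<l$.
\end{proposition}
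\begin{proof}
We may assume that $q$ is generic and $n\ge3$. By the graded Nakayama lemma, it suffices to show that $A/(S_+,\zeta_{ijl})$ is a finite $\mathbb Z$-module. Let $P$ be its ideal of elements of positive degree. As a ring, $P$ is generated by the $x_i$. It is enough to prove that $P$ is nilpotent.

Otherwise, (S) supplies a nonzero prime quotient of $P$. An associative quotient is a quotient of the positive part of an exterior algebra, and so is nilpotent. We therefore obtain an octonion algebra $O$ over a field $K$, generated without using the identity by the images of the $x_i$.

Every element of the $K$-span $W$ of these images has square zero. So $W$ is totally singular for the norm and orthogonal to $1$. A totally singular subspace of dimension four is its own orthogonal complement, and it cannot contain $1$. Hence $\dim W\le3$, and three of the $x_i$ span $W$.

It follows that $O$ is a quotient of the positive part of $A(0)/(\delta^4)$, where $0$ is the zero form on $K^3$. By Proposition~\ref{prop:ternary}, this positive part is graded and finite-dimensional, hence nilpotent. This is a contradiction.
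\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Part (1) is Proposition~\ref{prop:finite}. For (2), first let $q$ be generic. The ring $Z_0=S[\zeta_{ijl}]$ is noetherian, so $\fc$ is a finite $Z_0$-module. By Proposition~\ref{prop:local}, a power of each $\zeta_{ijl}$ kills it. Thus $\fc$ is finite over $S$, and finiteness for general $q$ follows by specialization.

Still in the generic case, let $\mathfrak P$ be a prime ideal of $A$. Then $A/\mathfrak P$ is finite and torsion-free over the image of $Z_0$, which is a domain. By (Z), its algebra of fractions is associative or an octonion algebra. In the first case $\fa\subseteq\mathfrak P$.

In the second case, suppose that some $x_i$ has nonzero octonion trace. Its square is scalar, so $x_i$ is a scalar $\lambda$ with $2\lambda\ne0$. Then every $2\lambda x_j=x_i\circ x_j$ is scalar, which is impossible. So the involution induces octonion conjugation, and $\fc\subseteq\mathfrak P$.

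Thus $\fn$ lies in every prime ideal. By the ascending chain condition, some product of prime ideals is zero, so $\fn$ is solvable. For general $q$, we have $\fn^2\subseteq\fa\fc$, and $\fa\fc$ is spanned by the image of a subset of the generic defect ideal. Hence $\fn$ is again solvable, and in particular nil of bounded index. If $k$ is noetherian, then $\fn$ is a finite $k$-module and (N) applies.
\end{proof}

\section{The central decomposition}\label{sec:decomp}
The commutator in the next proof is the one used in \cite[Section~3]{Ch}. Lemma~\ref{lem:kill} lets us use it without coordinates.

\begin{lemma}\label{lem:identity}
If $k$ is local and $r\ge4$ at its maximal ideal, then $\fa$ has an identity element, and this element is nuclear in $A$.
\end{lemma}
\begin{proof}
Choose mutually orthogonal pairs $x,y$ and $z,w$ in $V$ with invertible Gram determinants. The squares of $[x,y]$ and $[z,w]$ are units of $k$. Put $s=\delta(x,y,z)$ and $s'=\delta(x,y,w)$. Both centralize $x$ and $y$. By Lemma~\ref{lem:kill}, their associators are killed by $[x,y]$, so $s$ and $s'$ are nuclear.

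By \eqref{eq:nuclear} and alternation of the associator,
\[
 ss'(a,c,g)=(s'a,sc,g)=s's(a,c,g).
\]
Thus the nuclear element $\gamma=[s,s']$ annihilates $\fa$ on both sides. In $C(q)$ we have $\pi(s)=[x,y]z$ and $\pi(s')=[x,y]w$. Hence $\pi(\gamma)=[x,y]^2[z,w]$, and $\pi(\gamma)^2$ equals a unit $\nu$ of $k$. The element $1-\nu^{-1}\gamma^2$ is the required identity.
\end{proof}

\begin{lemma}\label{lem:unit}
If $r(\fp)\ge4$ for all $\fp$, then the $\zeta_\tau$, $\tau\in V^3$, generate the unit ideal of $R_q$.
\end{lemma}
\begin{proof}
Suppose they all vanish in a residue field $K$ of $R_q$. Choose four vectors of $V$ whose Gram determinant is nonzero in $K$. On the third exterior power of the free $K$-module on these vectors, $\delta$ is a linear form and $\eta$ is a quadratic form with polar form $\bigwedge^3b_q$.

The four basis trivectors and their pairwise sums all come from triples in $V$. By \eqref{eq:alpha}, the quadratic form $\delta^2+\eta$ vanishes on them, so it is zero. Its polar form is $2\delta\otimes\delta+\bigwedge^3b_q$. This cannot vanish, because the first term has rank at most one and the second has rank four.
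\end{proof}

Let $\Oc$ denote the split octonion algebra and $\Oc_0$ its trace-zero part.

\begin{lemma}\label{lem:reduce}
Let $k=F$ be an algebraically closed field.
\begin{enumerate}
\item If $r\le7$, there is a linear map $\varphi:V\to\Oc_0$ with $\varphi(v)^2=q(v)$.
\item If $r\le3$ and $3\le j\le n$, there is a $q$-preserving projection of $V$ onto a subspace of dimension $j$ and polar rank $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the radical of $b_q$, the form $q$ is the square of a linear form $\sigma$, and $\sigma=0$ unless $\chr F=2$. For (1), embed a nonsingular complement of the radical in $\Oc_0$, and map the radical to the scalars by $\sigma$. In characteristic two, this is possible because $r\le6$ and $1\in\Oc_0$. For (2), note that $\ker\sigma$ has codimension at most three in $V$, and project along a subspace of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and (4)]
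Assume $r(\fp)\ge4$ for all $\fp$. By Lemma~\ref{lem:unit} and Proposition~\ref{prop:local}, $\OO(q)$ is an octonion algebra with center $R_q$.

Since $\fc$ is a finite $k$-module, each $\zeta_\tau$ has a power that kills it. By Lemma~\ref{lem:unit}, we can write $1=e'+e$, where $e\in\fc$ and $e'$ lies in the ideal generated by such powers. Then $e'\in\fa$, so $\fa+\fc=A$. Also $e'\fc=\fc e'=0$, so $e$ is an identity for $\fc$.

Localize at a prime of $k$, and let $\varepsilon$ be the nuclear identity of $\fa$ from Lemma~\ref{lem:identity}. Then $\varepsilon e\in\fn$ is a left identity for the nil ideal $\fn$. Hence $\fn=0$, and \eqref{eq:seq} gives the decomposition.

If $R_q\ne0$, a fiber of $\OO(q)$ realizes $-b_q$ on the seven-dimensional space of pure octonions, so some $r(\fp)\le7$. Conversely, if some $r(\fp)\le7$, then Lemma~\ref{lem:reduce}(1) gives a nonzero representation of $\OO(q)$.

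Now suppose that some $r(\fp)\le3$. Extend scalars to an algebraic closure of the residue field. By Lemma~\ref{lem:reduce}(2), the form maps onto a form $q'$ of dimension $\min\{n(\fp),3\}$. Since $A(q')=\OO(q')$, we have $Q(q')=C(q')\ne0$. Thus $Q(q)\ne0$, which completes (3).

If moreover $n(\fp)\ge3$, then $q'$ is ternary. The associator ideal of $A(q')$ is nonzero and proper, while the center is a domain. This ideal is therefore not a direct factor, and neither is $\fa$.

Conversely, suppose the disjoint open sets $\{r\ge4\}$ and $\{n\le2\}$ cover $\Spec k$. Then $k$ is a product of two corresponding rings. Over the first, (3) applies and $\fa\simeq\OO(q)$. Over the second, $V$ is locally generated by two elements, so $\fa=0$. Both assertions of (4) follow.
\end{proof}

\section{Dimension four and the defect ideal}\label{sec:four}
\begin{proof}[Proof of Theorem~\ref{thm:small}(2)]
Let $\delta_i$ be the value of $\delta$ on the increasing triple that omits $x_i$.

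\emph{The element $\kappa$.} Consider the map $\rho(a)=(\delta_4,x_4,a)$. For every basis vector $v$, we have $\rho(va)=\rho(a)v$ and $\rho(av)=v\rho(a)$. This follows from \eqref{eq:slide} for $v=x_1,x_2,x_3$ and from \eqref{eq:moufang} for $v=x_4$. Hence $\ker\rho$ is an ideal, and it contains $1$. By Lemma~\ref{lem:kill}, $\delta_4$ is nuclear. By symmetry all the $\delta_i$ are nuclear, and so is $\kappa$.

The function $[\delta(x,y,z),w]$ is alternating, since $\delta$ alternates and commutes with its arguments. Also $x_1\circ\kappa=[\delta_4,x_1\circ x_4]=0$. Thus $\kappa$ anticommutes with all of $V$. Consequently $\kappa^2$ is central, and both $\kappa A$ and $I=\{a:\kappa a=0\}$ are ideals.

By \eqref{eq:moufang} and \eqref{eq:nuclear},
\[
 \kappa(x_4,a,c)=(x_4,\delta_4(ax_4),c)-(x_4,(\delta_4a)x_4,c)=0 .
\]
By alternation, $\kappa(V,A,A)=0$. So $A/I$ is generated by nuclear elements and is associative. Thus $\kappa\fa=0$.

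Modulo $\kappa A$, the $\delta_i$ are central. Lemma~\ref{lem:strings} then makes the trace of $x_1(x_2(x_3x_4))$ central, and hence all traces. Therefore $\fc=\kappa A$, and multiplication by $\kappa$ maps $C(q)$ onto $\fc$.

For an orthogonal basis, $\pi(\kappa)=4x_1x_2x_3x_4$. Diagonalizing the generic form over its fraction field gives $\pi(\kappa)^2=\Delta$ in general. It follows that $\kappa^3=\Delta\kappa$. It also follows that $C(q)\to\fc$ is injective for the generic form.

\emph{The quotient $\OO(q)$.} First let $q=0$, and compute in $\OO(q)$. Rename the basis $x,y,z,w$, and put $p=zw$, $g=x(yp)$, and $\mu=t(g)$. Formula \eqref{eq:right} gives
\[
 (xp)y=g-\mu+\delta(x,z,w)y,\quad (px)y=\mu-g,\quad x(py)=\delta(y,z,w)x-g .
\]
The identities $(x,y,p)=(p,x,y)$ and $(x,y,p)=-(x,p,y)$ now read
\[
 (xy)\circ(zw)=\mu,\qquad (xy)(zw)=\mu-g+\delta(y,z,w)x-\delta(x,z,w)y .
\]
Interchange the pairs $x,y$ and $z,w$ in the second equation, and add. This gives
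\[
 \mu=2g-\delta_1x_1+\delta_2x_2-\delta_3x_3+\delta_4x_4 .
\]
The span of the basic strings over $k[\delta_1,\dots,\delta_4]$ thus contains the central element $\mu$. It is stable under left multiplication by $V$, so it is stable under multiplication by $\mu$. By Lemma~\ref{lem:strings}, it is all of $\OO(0)$. By the graded Nakayama lemma, the sixteen basic strings span $\OO(q_{\rm gen})$ over $S[\delta_1,\dots,\delta_4]$.

Over the fraction field $K$ of $S$, the algebra $\OO(q_{\rm gen})$ is the octonion factor. By \cite[Theorem~1.2]{Ch}, its center for a diagonalization $\langle a_1,\dots,a_4\rangle$ is
\[
 K[T_1,\dots,T_4,Z]\big/\bigl(Z^2-\textstyle\sum a_iT_i^2-a_1a_2a_3a_4\bigr),
\]
where $2T_i$ is the element $\delta_i$ for the orthogonal basis. So the $\delta_i$ are algebraically independent, and the algebra has rank sixteen over $K[\delta_1,\dots,\delta_4]$. The sixteen strings are therefore a basis of $\OO(q_{\rm gen})$ over $S[\delta_1,\dots,\delta_4]$.

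In particular, $\OO(q_{\rm gen})$ is free over $S$. The generic exact sequence thus remains exact after every base change.
\end{proof}

For $n=4$ we conclude that
\begin{equation}\label{eq:ann}
 \fn\simeq\{c\in C(q):\pi(\kappa)c=0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:field}(2)]
We have $\fn=0$ for $r\ge4$ by Theorem~\ref{thm:main}, and for $n\le3$ because $\fc=0$. Let $r\le3$ and $n\ge4$. We may assume that $F$ is algebraically closed. By Lemma~\ref{lem:reduce}(2), $A(q)$ has a retract $A(q')$ with $q'$ quaternary and $\Delta=0$. For this form $\pi(\kappa)^2=0$, so its defect ideal is nonzero by \eqref{eq:ann}. That ideal embeds in $\fn$.
\end{proof}

For $r=2,3$, coordinates are available and give the exact size of $\fn$.

\begin{proposition}\label{prop:defect}
Let $k=F$ be a field, let $r\in\{2,3\}$, and put $d=n-r$. Then $\fn^2=0$, and
\[
 \dim_F\fn=\begin{cases}
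 4d(d+1),&r=3,\\
 d(d^2-1)(d+4)/3,&r=2,\ \chr F\ne2,\\
 2^{n-1}d(d-1),&r=2,\ \chr F=2.
 \end{cases}
\]
\end{proposition}
\begin{proof}
Assume that $F$ is algebraically closed. Split off a hyperbolic plane, with orthogonal complement $(V',q')$. The plane generates $\Mat_2(F)$.

We use \cite[Theorem~5.1]{LS} in the form given in \cite[Sections~2 and~7]{Ch}. The alternative algebras containing $\Mat_2(F)$ unitally are exactly the algebras $\Mat_2(D)\oplus M\oplus M$, with multiplication as in \cite[(2.3)]{Ch}. Here $D$ is associative and $M$ is a $D$-module with $[D,D]M=0$. The module carries an alternating $D$-bilinear pairing into the center of $D$, satisfying
\begin{equation}\label{eq:pl}
 \pair uvw+\pair vwu+\pair wuv=0 .
\end{equation}
In these coordinates, the Clifford relations say that each $w\in V'$ has the form $s_w(E_{11}-E_{22})+(u_w,v_w)$, with
\[
 s_w^2=g(w):=q'(w)+\pair{u_w}{v_w}.
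\]

Let $P$ be the graded commutative ring generated by formal alternating pairings on $V'\oplus V'$, modulo the Pl\"ucker relations. Let $E$ be the ordinary Clifford algebra of $g$ over $P$, and let $L$ be its commutator ideal. We claim that $D=E/P_+L$.

The $s_w$ and the pairings generate $D$, and commutators kill pairings. So $D$ is a quotient of $E/P_+L$. Conversely, take the $E/L$-module generated by $V'\oplus V'$ subject to \eqref{eq:pl}. The Pl\"ucker relations make its pairing into $E/P_+L$ well defined. These data give a representation of $A(q)$, and hence the inverse map.

We have $\fa=\Mat_2(P_+D)\oplus M\oplus M$. Indeed, the quotient by this ideal is associative, while $M\oplus M$ consists of associators and generates it. We also have $\fc=\Mat_2(L/P_+L)$. Indeed, $s_wI_2=\delta(E_{12},E_{21},w)$ is a trace, and all traces are central once $D$ is made commutative. Hence $\fn^2=0$. Since $E$ is free over $P$,
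\[
 \fn=\Mat_2(T),\qquad T=(L\cap P_+E)/P_+L\simeq\operatorname{Tor}_1^P(E/L,F).
\]

In characteristic two, $L$ is generated by the $d(d-1)/2$ linearly independent elements $\pair{u_i}{v_j}+\pair{u_j}{v_i}$ of $P$, all of degree one. So $\dim T=2^d\,d(d-1)/2$.

Otherwise $E/L=P[s_i]/(s_is_j-g_{ij})$, where $(g_{ij})$ is the symmetric matrix of $g$. If $r=3$, index a basis by $0,\dots,d$ with $q'=\langle1,0,\dots,0\rangle$, and localize at $P_+$. Then $E/L$ is free of rank two over
\[
 P/(g_{00}g_{ij}-g_{0i}g_{0j}:1\le i\le j\le d).
\]
These relations have independent linear parts, so $\dim T=d(d+1)$.

If $r=2$, then $E/L$ is the base change to $P$ of the $F[g_{ij}]$-module $F[s_1,\dots,s_d]$. The even part of this module is generated by $1$, and its relations are generated by the $2\times2$ minors. These span a space of dimension $d^2(d^2-1)/12$. The odd part is generated by the $s_i$, and its relations are generated by the $g_{ij}s_l-g_{il}s_j$. These span a space of dimension $d(d^2-1)/3$.

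No nonzero polynomial of degree at most two in the $g_{ij}$ vanishes in $P$. Indeed, a monomial of degree at most two involves at most four indices, and any symmetric $4\times4$ block is realized by vectors $(u_i,v_i)\in F^2\oplus F^2$. So both spaces of relations keep their dimensions over $P$. Each lies in a single degree, and $\dim T$ is the sum of their dimensions.
\end{proof}

\section{Frames and the geometry of the center}\label{sec:geometry}
Let $Y_q$ be the affine $k$-scheme of linear maps $\varphi:V\to\Oc_0$ with $\varphi(v)^2=q(v)$. Let $Y_\tau$ be the open subscheme where $\zeta_\tau$ is invertible. Over any ring, the trivializations of an octonion algebra form a torsor under the split group $G_2$, which is smooth with connected fibers of dimension fourteen \cite[Section~2.2]{AHW}. The next statement extends the torsor description of the center in \cite[Section~6]{Ch}.

\begin{proposition}\label{prop:torsor}
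The map $Y_\tau\to\Spec R_q[\zeta_\tau^{-1}]$ is a $G_2$-torsor. If $r(\fp)\ge4$ for all $\fp$, then $Y_q\to\Spec R_q$ is a $G_2$-torsor.

If $V$ is projective of rank $n\in\{4,5,6,7\}$ and $b_q$ is nonsingular, then $Y_q$ and $R_q$ are smooth over $k$. The relative dimension of $R_q$ is $7n-n(n+1)/2-14$.
\end{proposition}
\begin{proof}
A point of $Y_\tau$ over a $k$-algebra $k'$ gives a homomorphism $A\to\Oc_{k'}$ that respects the involutions. It induces maps $R_q[\zeta_\tau^{-1}]\to k'$ and $\OO(q)\otimes_{R_q}k'\to\Oc_{k'}$. The second map preserves nonsingular norms of rank eight, so it is an isomorphism. Conversely, such a pair of maps restricts to a point of $Y_\tau$. Thus $Y_\tau$ is the scheme of trivializations. The second assertion follows from Lemma~\ref{lem:unit}.

For the last assertion, vary $\varphi$ in the direction $\varphi h$, with $h\in\operatorname{End}V$. The form $\varphi(v)^2$ varies by $b_q(v,hv)$, and every quadratic form on $V$ arises in this way. So $Y_q$ is smooth of relative dimension $7n-n(n+1)/2$. Smoothness descends along the torsor.
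\end{proof}

From now on $k=F$ is a field. Write $(V,q)=(V_0,q_0)\perp(V_1,q_1)$, where $V_1$ is the radical of $b_q$, and put $d=\dim V_1$.

\begin{proof}[Proof of Theorem~\ref{thm:field}(1)]
The first assertion is Theorem~\ref{thm:main}(4). Let $n\ge3$ and $r\le7$, and assume that $F$ is algebraically closed.

Put $T=\Oc_0$ if $\chr F\ne2$. If $\chr F=2$, let $T=\Oc_0/F1$, a symplectic space of dimension six. In the latter case, the square of the scalar component of $\varphi(v)$ is determined by the other components. So in both cases $Y_q$ is homeomorphic to the variety $Y'$ of linear maps $V\to T$ that preserve the polar forms.

Put $j=m-r=\min\{d,\lfloor(7-r)/2\rfloor\}$. Let $\mathcal B$ be the variety of pairs $(\varphi_0,U)$, where $\varphi_0:V_0\to T$ preserves the polar forms and $U\subseteq\varphi_0(V_0)^\perp$ is totally isotropic of dimension $j$. By Witt's theorem, $\mathcal B$ is homogeneous under $\mathrm O_7$ or $\mathrm{Sp}_6$, respectively. In both cases,
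\[
 \dim\mathcal B=7r-\frac{r(r+1)}2+j(7-r-j)-\frac{j(j+1)}2 .
\]
It is irreducible unless $\chr F\ne2$ and the stabilizer lies in $\mathrm{SO}_7$. This happens exactly when $r+2j=7$, that is, when $r$ is odd and $2n\ge r+7$. There are then two components, which are exchanged by $-1$.

The vector bundle over $\mathcal B$ with fiber $\operatorname{Hom}(V_1,U)$ maps onto $Y'$. The map is injective over the locus where $\varphi(V_1)$ has dimension $j$, and the preimage of this locus is dense. So $Y_q$ has the same number of components as $\mathcal B$, each of dimension
\[
 \dim\mathcal B+dj=7m-\frac{m(m+1)}2+(m-r)(n-m).
\]
This is at least $15$, because $3\le m\le7$.

The open set $\bigcup_\tau Y_\tau$ is nonempty. For $r\ge4$, this follows from Lemmas~\ref{lem:unit} and~\ref{lem:reduce}(1). For $r\le3$, use Lemma~\ref{lem:reduce}(2) and specialize $\delta$ in the ternary algebra so that $\delta^2+\eta\ne0$. The open set is stable under $\varphi\mapsto-\varphi$, so it meets every component.

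Let $Z$ be the center of $A(q)$. By Proposition~\ref{prop:finite}, $Z$ is finitely generated, and the $\zeta_\tau$ vanish simultaneously at only finitely many points of $\Spec Z$. By Propositions~\ref{prop:local} and~\ref{prop:torsor}, $\bigcup_\tau Y_\tau$ is a $G_2$-torsor over the complement of these points. The assertions follow.
\end{proof}

Now let $4\le r\le7$. Let $W$ be the sum of $7-r$ squares if $\chr F\ne2$. If $\chr F=2$, let $W$ be the form $s^2$ for $r=6$, and the form $s^2+uv$ for $r=4$. Let $\Sigma$ be the scheme of linear maps $V_1\to W$ that preserve the quadratic forms.

\begin{proposition}\label{prop:model}
The scheme $\Spec R_q$ parametrizes the form-preserving maps from $(V_1,q_1)$ to the orthogonal complement of $V_0$ in the pure part of $\OO(q_0)$. \'Etale locally on $\Spec R_{q_0}$, it is the product with $\Sigma$. In particular, $R_q$ is reduced, normal, regular, or smooth if and only if $\Sigma$ is.
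\end{proposition}
\begin{proof}
A point of $Y_q$ is a point $\varphi_0$ of $Y_{q_0}$ together with a form-preserving map $V_1\to\varphi_0(V_0)^\perp$, where the target carries the form $v\mapsto v^2$. This description is $G_2$-equivariant, so it descends by Proposition~\ref{prop:torsor}.

If $\chr F\ne2$, the orthogonal complement is nonsingular of rank $7-r$. If $\chr F=2$, it is locally the orthogonal sum of the scalars and a nonsingular form of rank $6-r$. In both cases it is \'etale locally isomorphic to $W$. Finally, $\Spec R_{q_0}$ is smooth and nonempty, and the four listed properties are local in the smooth topology.
\end{proof}

\begin{corollary}\label{cor:five}
Let $\chr F=2$ and $q=q_0\perp\langle a\rangle$, with $q_0$ nonsingular of dimension four. Then $\Spec R_q$ is a quadric in a rank-three vector bundle over $\Spec R_{q_0}$, and \'etale locally it has equation $s^2+uv=a$. It is normal and geometrically integral of dimension six. It is never smooth, and it is regular if and only if $a\notin F^2$.
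\end{corollary}
\begin{proof}
The surface $s^2+uv=a$ is smooth except at the closed point defined by $u=v=s^2+a=0$. As a hypersurface with one nonsmooth point, it is geometrically normal. Its equation lies in the square of the maximal ideal of that point exactly when $a\in F^2$. Irreducibility and the dimension come from Theorem~\ref{thm:field}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}(3) and (4)]
If $d=0$ or $r=7$, then $\Sigma=\Spec F$. Otherwise, $\Sigma$ is a proper closed subscheme of an affine space. Over $\overline F$ it has a point with image in the polar radical of $W$. All the defining equations have zero differential at that point, so $\Sigma$ is not smooth. This proves (4).

For (3), the case $n\le2$ is clear. If $n=3$, then $A(q)$ is a central order in an octonion algebra over $F(\delta)$, so it is prime. If $n\ge4$ and $r\le3$, then $\fn$ is a nonzero nilpotent ideal.

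Let $r\ge4$, so that $A(q)=C(q)\times\OO(q)$. If $R_q$ is reduced, then $\OO(q)$ is a subdirect product of central orders in octonion algebras over fields, and so is semiprime. It remains to show, for $r\le7$, that $\Sigma$ is reduced whenever $C(q)$ is semiprime.

If $\chr F\ne2$, semiprimeness of $C(q)$ forces $d=0$. Let $\chr F=2$ and $q_1=\langle a_1,\dots,a_d\rangle$. Then $C(q_1)=F[s_i]/(s_i^2+a_i)$ is a central local subring of $C(q)$. It is reduced, and hence is a field. For $r=6$, we have $\Sigma=\Spec C(q_1)$, and we are done.

For $r=4$, the coordinate ring of $\Sigma$ is
\[
 \Gamma[s_i]/(s_i^2+a_i+u_iv_i),\qquad \Gamma=F[u_i,v_i]/(u_iv_j+u_jv_i).
\]
It is free over the determinantal domain $\Gamma$. Since $C(q_1)$ is a field, the $a_i$ are $2$-independent. So there are derivations $\partial_i$ of $F$ with $(\partial_ia_j)$ the identity matrix. Extend them coefficientwise to $\Gamma$, and then to its fraction field. They show that the elements $a_i+u_iv_i$ are $2$-independent in that field. Hence the coordinate ring of $\Sigma$ embeds in a field.
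\end{proof}

\section{Consequences for earlier statements}\label{sec:comparison}
\subsection{The nondegenerate case}
For $4\le r=n\le7$, we have $m=n$, and \eqref{eq:dim} gives the dimensions $4,6,7,7$ of \cite{Vi,Ch}. Two components occur only for $n=7$. Theorems~\ref{thm:main} and~\ref{thm:field} thus contain \cite[Theorems~1.1 and~1.3]{Ch} and give the exact range of their conclusions. Corollary~\ref{cor:five} settles the case left open in the introduction of \cite{Ch}.

\subsection{Central nilpotents in dimension four}
The report \cite{Vi} announced a nonzero central element of square zero in dimension four. Chapman showed that no such element exists for nondegenerate forms in characteristic not two. By Theorem~\ref{thm:small}, one does exist for every degenerate quaternary form in those characteristics. Indeed, $\kappa^2$ is central, it is nonzero because $\pi(\kappa)\ne0$, and $\kappa^4=\Delta\kappa^2=0$. When $\Delta$ is a unit, over any ring, the same element gives the central idempotent $\kappa^2/\Delta$ of the decomposition.

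\subsection{Finite dimensionality}
Musgrave asked whether $A(q)$ is finite-dimensional, and \cite{CV} gave the first negative answer. By Theorems~\ref{thm:main} and~\ref{thm:field}, over any field $A(q)$ is finite-dimensional if and only if it is associative, that is, if and only if $n\le2$ or $r\ge8$. For the zero form in dimension $n\ge3$, the center has dimension $3n-8$. As noted in \cite{CV}, the algebra of the zero form maps onto the alternative Grassmann algebra studied in \cite{SZ}. That work is a natural starting point for computing the defect ideal when $r\le1$.

\end{document}
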